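\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\M}{\mathcal M}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\title{The worst-case family-wise error rate of pairwise comparisons based on joint ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The procedures of Dunn and Nemenyi are the usual follow-up to a Kruskal--Wallis test. They rank all observations together, compare the mean ranks of each pair of groups, and take their critical value from the global null hypothesis. It has been known since 1980 that this can fail to control the family-wise error rate when some groups differ. To our knowledge, the largest possible error rate, and the models in which control does hold, have not been determined. We answer both questions in large samples. For every number of groups, every critical value and every model of continuous distributions, we give an exact formula for the worst-case error rate over all group sizes and all configurations of true and false hypotheses. The model enters through one constant, which we compute for six standard models. The formula yields the smallest valid critical value. It shows that both procedures are valid for location shifts with symmetric log-concave errors. For exponential errors and for proportional hazards, their error rate can approach one as the number of groups grows, even with equal group sizes. With ten groups and unrestricted distributions, Dunn's procedure at the nominal $5\%$ level has a worst-case error rate of about $63\%$.
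\end{abstract}

\section{Introduction}
The test of \citet{kruskal} is the standard rank method for comparing $k$ independent samples. A rejection does not say which groups differ, so it is usually followed by all pairwise comparisons. The procedures of \citet{nemenyi} and \citet{dunn} reuse the ranks of the pooled sample for this purpose. They declare two groups different when the standardized difference of their mean ranks exceeds a threshold. Both are textbook methods \citep{miller,hochberg}, and are widely available in statistical software.

The thresholds are computed under the global null hypothesis that all $k$ distributions coincide. This gives weak control of the \emph{family-wise error rate} (FWER). Statements about individual pairs need strong control, that is, a bound on the probability of any false rejection that also holds when some groups differ. The usual route from weak to strong control requires the joint law of the statistics for the true hypotheses to be unaffected by the false ones \citep{gabriel,westfall}. Joint ranks lack this property, because a third group changes the ranks of the first two.

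The closest earlier work is that of \citet{voshaar}. He considered large samples of equal size in which $k-1$ groups share a distribution. He showed that the probability of a false rejection can then exceed the nominal level, even for a location shift if the errors are sufficiently skewed. \citet{fligner} discussed the same difficulty for comparisons with a control. In the configuration of \citet{voshaar}, however, the variance of a null comparison is inflated by a factor of at most $1+1/k+1/k^2$ (Section~\ref{sec:balanced}). That configuration therefore neither shows how large the FWER can be nor establishes strong control in any model. Both tasks require an optimization over all partitions of the groups into sets with equal distributions, over the distributions themselves, and over the group sizes. \citet{hayter86} solved the corresponding problem for Fisher's least significant difference test with normal data. We are not aware of a solution for joint ranks.

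We give a solution in large samples. Our first result is an exact formula for the worst-case FWER in an arbitrary model. It involves only the distribution of the normal range and an \emph{inflation factor} $\kappa\in[1,\sqrt3]$ attached to the model. Our second result evaluates $\kappa$ for unrestricted distributions, four location models and proportional hazards. Our third result shows that the procedures are valid for every $k$ if and only if $\kappa=1$, and that otherwise their FWER can approach one in balanced designs. We also find the exact worst case over unrestricted distributions for balanced designs and for other rank scores.

Section~\ref{sec:procedures} defines the procedures and their worst-case error rate. Section~\ref{sec:results} states the results, and Section~\ref{sec:numbers} evaluates them at the $5\%$ level. Section~\ref{sec:discussion} considers implications and limitations. All proofs are in the supplementary material.

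\section{Joint-ranking procedures}\label{sec:procedures}
There are $k\ge3$ groups of sizes $n_1,\ldots,n_k$, and $N=\sum_i n_i$. We work under the following assumption.

\begin{assumption}\label{as:sampling}
The observations $X_{il}$, for $i=1,\ldots,k$ and $l=1,\ldots,n_i$, are independent, and $X_{il}$ has a continuous distribution function $F_i$.
\end{assumption}

Let $R_{il}$ be the rank of $X_{il}$ among all $N$ observations, and let $\bar R_i$ be the mean rank in group $i$. The hypothesis $F_i=F_j$ is rejected when $|Z_{ij}|>c$, where
\begin{equation}\label{eq:Z}
Z_{ij}=\frac{\bar R_i-\bar R_j}{\{N(N+1)(1/n_i+1/n_j)/12\}^{1/2}}.
\end{equation}
For independent standard normal variables $\xi_1,\xi_2,\ldots$, write
\[
Q_m(c)=\pr\Big(\max_{i\le m}\xi_i-\min_{i\le m}\xi_i\le\sqrt2\,c\Big),
\]
so that $Q_1=1$. For a level $\alpha\in(0,1)$ and $m\ge2$, let $q_m$ be the upper $\alpha$-quantile of the range, defined by $Q_m(q_m/\sqrt2)=1-\alpha$. We write $\Phi$ and $\phi$ for the standard normal distribution function and density. We consider three thresholds.
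\begin{enumerate}
\item \emph{Dunn's threshold} is the Bonferroni value $c_D=\Phi^{-1}[1-\alpha/\{k(k-1)\}]$.
\item \emph{Nemenyi's threshold} is the range value $c_N=q_k/\sqrt2$, which is at most $c_D$.
\item \emph{The permutation threshold} $c_P$ is the smallest $c$ with $\pr(\max_{i<j}|Z_{ij}|>c)\le\alpha$ under the global null. It depends on the group sizes.
\end{enumerate}

\subsection{Family-wise error rate control}
The FWER is the probability that $|Z_{ij}|>c$ for at least one pair with $F_i=F_j$. Its largest value depends on how the distributions are allowed to differ. We call a nonempty set of continuous distribution functions a \emph{family}, and a nonempty collection $\M$ of families a \emph{model}. The configuration $(F_1,\ldots,F_k)$ belongs to $\M$ if all its members lie in one family of $\M$. For example, the location model with an unspecified symmetric error law consists of the families $\{F(\cdot-\theta):\theta\in\mathbb R\}$ with $F$ symmetric. We study
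\begin{equation}\label{eq:W}
W_k(c;\M)=\lim_{n\to\infty}\ \sup\big\{\FWER:\ \min_i n_i\ge n,\ (F_1,\ldots,F_k)\text{ belongs to }\M\big\}.
\end{equation}
The limit exists because the supremum is nonincreasing in $n$. The supremum is taken first, so the distributions may change with the sample sizes, and the ratios of the group sizes need not be bounded. We call a threshold \emph{valid} in $\M$ if $W_k\le\alpha$.

A simple case shows why the global null can be misleading. Suppose that $k-1$ groups have distribution $F$, and that the last group is much larger and has distribution $G$. The rank of an observation $X$ is then close to $NG(X)$. The denominator of \eqref{eq:Z} treats $G(X)$ as uniform, with variance $1/12$. If $G$ is concentrated near the median of $F$, then $G(X)$ is nearly a fair Bernoulli variable, with variance $1/4$. This suggests defining the inflation factor
\begin{equation}\label{eq:kappa}
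\kappa=\kappa(\M)=\sup_{F,G}\big[12\,\Var_F\{G(X)\}\big]^{1/2},
\end{equation}
where $F$ and $G$ range over pairs in a common family of $\M$, and the subscript indicates that $X\sim F$. Taking $G=F$ gives $\kappa\ge1$, and $0\le G\le1$ gives $\kappa\le\sqrt3$.

\section{The worst-case error rate}\label{sec:results}

\subsection{Arbitrary group sizes}
Our main result is that $\kappa$ determines the worst case.

\begin{prop}\label{prop:main}
Under Assumption~\ref{as:sampling}, for every model $\M$, every $k\ge3$ and every fixed $c>0$,
\begin{equation}\label{eq:main}
W_k(c;\M)=1-\min\big\{Q_k(c),\ Q_{k-1}(c/\kappa)\big\}.
\end{equation}
Consequently, the smallest valid fixed threshold is
\begin{equation}\label{eq:cstar}
c^*=\max\{q_k,\ \kappa\,q_{k-1}\}/\sqrt2 .
\end{equation}
Nemenyi's threshold is valid if and only if $\kappa\le q_k/q_{k-1}$, and Dunn's threshold is valid if and only if $\kappa\le\sqrt2\,c_D/q_{k-1}$.
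\end{prop}

The first term in \eqref{eq:main} comes from the global null with equal group sizes. The second comes from $k-1$ identical groups and one much larger group. No other partition of the groups, and no other choice of sizes, is worse.

The proof conditions on the ranks occupied by each set of groups with a common distribution. This leaves independent permutation problems, one for each set, and the other groups affect the limit of each problem only through a scale factor. Two inequalities for the normal range then remove the group sizes and the partition.

\subsection{Inflation factors of standard models}
Formula \eqref{eq:main} reduces a problem about $k$ distributions to one about two. The variance in \eqref{eq:kappa} is a component of the variance of the Mann--Whitney statistic. Extremal problems for such components go back to \citet{birnbaum}, and \citet{voshaar} studied closely related ones for shifts. We prove all the values that we use.

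\begin{prop}\label{prop:kappa}
The inflation factors in Table~\ref{tab:kappa} are exact. Moreover, if $F$ has a bounded continuous density $f$ with $\int\{F(x)-1/2\}f(x)^2\,dx\ne0$, then the location family of $F$ has $\kappa>1$.
\end{prop}

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\toprule
&Model&$\kappa$&Decimal value\\
\midrule
(a)&All continuous distributions&$\sqrt3$&1.732\\
(b)&Location, arbitrary continuous errors&$(5-\sqrt5)/2$&1.382\\
(c)&Location, log-concave error density&$2/\sqrt3$&1.155\\
(d)&Proportional hazards&$(30\sqrt5-66)^{1/2}$&1.040\\
(e)&Location, symmetric continuous errors&$\sqrt{17}/4$&1.031\\
(f)&Location, symmetric log-concave error density&$1$&1.000\\
\bottomrule
\end{tabular}
\caption{Inflation factors. The value in (a) is already approached by normal distributions with unequal variances. The value in (b) also holds for the larger model of stochastically ordered families. The value in (c) is attained by exponential errors.}
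\label{tab:kappa}
\end{table}

Row (f) includes normal, logistic, Laplace and uniform errors. Rows (c) and (e) show that neither log-concavity nor symmetry alone gives $\kappa=1$. The next result shows that any excess over one eventually matters, and that exact permutation calibration does not help.

\begin{prop}\label{prop:dichotomy}
Let the threshold be $c_D$, $c_N$ or $c_P$.
\begin{enumerate}
\item If $\kappa(\M)=1$, the threshold is valid in $\M$ for every $k$ and every $\alpha$.
\item If $\kappa(\M)>1$, there are $F$ and $G$ in one family of $\M$, and $\varepsilon\in(0,1)$, with the following property. When $\lfloor\varepsilon k\rfloor$ groups have distribution $F$, the others have distribution $G$, and all have size $n$,
\[
\lim_{k\to\infty}\ \liminf_{n\to\infty}\ \FWER=1\qquad\text{for every }\alpha\in(0,1).
\]
\end{enumerate}
\end{prop}

\subsection{Equal group sizes}\label{sec:balanced}
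In a balanced design no single group can dominate the ranking. Sets of groups with a common distribution must then share the extreme ranks, and this limits their variances jointly. For unrestricted distributions the limits can be described exactly. We use the convention $Q_m(c/0)=1$.

\begin{prop}\label{prop:balanced}
Let $\M$ allow all continuous distributions, and restrict the supremum in \eqref{eq:W} to $n_1=\cdots=n_k$. The limit is then
\[
\max\Big\{1-\prod_{b=1}^rQ_{m_b}(c/s_b)\Big\}.
\]
The maximum is over $r\ge1$, positive integers $m_1,\ldots,m_r$ with sum $k$, and numbers $s_b\ge0$ such that, with $f_b=m_b/k$,
\begin{equation}\label{eq:polymatroid}
\sum_{b\in S}f_bs_b^2\le1-\Big(1-\sum_{b\in S}f_b\Big)^3\qquad\text{for all }S\subseteq\{1,\ldots,r\}.
\end{equation}
\end{prop}

For a single set containing a fraction $f$ of the groups, \eqref{eq:polymatroid} reads $s^2\le3-3f+f^2$. At $f=1-1/k$ this is the factor $1+1/k+1/k^2$ mentioned in the introduction. The factor is $7/4$ at $f=1/2$, and tends to $3$ as $f\to0$. For large $k$, a configuration with one outlying group is thus far from the worst.

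\subsection{Other rank scores}
One might hope to repair the procedures by transforming the ranks. Let $J$ be a continuous, nondecreasing, nonconstant function on $[0,1]$. Let $\bar J_i$ be the mean of the scores $J(R_{il}/N)$ in group $i$, and let $S_N^2$ be the variance of $J(1/N),\ldots,J(N/N)$ with divisor $N-1$. Replace \eqref{eq:Z} by
\begin{equation}\label{eq:ZJ}
Z_{ij}=\frac{\bar J_i-\bar J_j}{S_N(1/n_i+1/n_j)^{1/2}}.
\end{equation}
The choice $J(u)=u$ recovers \eqref{eq:Z}. Write $\sigma_J^2$ for the variance of $J$ under the uniform law on $[0,1]$.

\begin{prop}\label{prop:scores}
For the statistics \eqref{eq:ZJ} and all continuous distributions, \eqref{eq:main} holds with $\kappa$ replaced by $\kappa_J=\{J(1)-J(0)\}/(2\sigma_J)$. For every such $J$, $\kappa_J>1$.
\end{prop}

\section{Numerical illustration}\label{sec:numbers}
We take $\alpha=0.05$. The numbers in this section are rounded evaluations of the formulas above, and the proofs do not use them. Table~\ref{tab:limits} gives the largest inflation factor that each procedure tolerates. A procedure is valid in a model exactly when the entry in Table~\ref{tab:kappa} does not exceed the entry in Table~\ref{tab:limits}.

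\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Number of groups $k$&3&4&5&7&10&20\\
\midrule
$q_{k-1}$&2.772&3.314&3.633&4.030&4.387&4.974\\
$q_k$&3.314&3.633&3.858&4.170&4.474&5.012\\
$c_D$&2.394&2.638&2.807&3.038&3.261&3.649\\
\midrule
Largest $\kappa$, Nemenyi&1.196&1.096&1.062&1.035&1.020&1.008\\
Largest $\kappa$, Dunn&1.221&1.126&1.093&1.066&1.051&1.038\\
\bottomrule
\end{tabular}
\caption{Largest inflation factor for which each threshold is valid at the $5\%$ level.}
\label{tab:limits}
\end{table}

With arbitrary location shifts, both procedures fail for three groups. With exponential errors, both are valid for three groups and fail for four. Under proportional hazards, Nemenyi's procedure fails for seven groups and Dunn's for twenty. With unrestricted distributions, the worst-case FWER of Dunn's procedure is approximately $17\%$, $37\%$, $63\%$ and $83\%$ for $k=3$, $5$, $10$ and $20$.

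The required correction depends strongly on the model. For five groups, Dunn's threshold is $2.81$. The smallest valid threshold \eqref{eq:cstar} is $2.73$ for symmetric log-concave errors, $2.97$ for log-concave errors, $3.55$ for arbitrary location shifts, and $4.45$ for unrestricted distributions.

\section{Discussion}\label{sec:discussion}
A threshold calibrated under the global null is often used to decide which individual hypotheses are false. For pairwise comparisons of joint ranks, we have determined the large-sample cost of this practice. It is justified for shifts of a symmetric log-concave density, whatever the number and sizes of the groups. It is not justified in general when the groups may differ in spread or the errors are skewed. The least favorable design has several small groups and one large group, a pattern that arises when a few treatments are studied alongside a large reference cohort.

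Equation~\eqref{eq:cstar} is the smallest correction available within the class of fixed thresholds. For unrestricted distributions it is large. In that setting it is preferable to rank each pair of samples separately \citep{steel,critchlow}, since the statistic for a pair then does not involve the other groups. Replacing Bonferroni's adjustment by Holm's does not remove the failure, because it can only add rejections.

Our results have some limitations. They are limits as the smallest group grows, and they do not give the exact worst case at a fixed sample size. They assume continuous data, so they do not cover ties. They concern hypotheses of equal distributions, rather than equal medians or relative effects. They also do not cover the mean-rank comparisons that follow Friedman's test, where ranking is within blocks.

\clearpage
\section*{Supplementary Material}
\setcounter{section}{0}
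\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{A uniform normal approximation}
We treat the general statistics \eqref{eq:ZJ}. Put
\[
H=\sum_{i=1}^k\frac{n_i}{N}F_i,\qquad
U_{ij}=\frac{\xi_i/\sqrt{n_i}-\xi_j/\sqrt{n_j}}{(1/n_i+1/n_j)^{1/2}},\qquad
T_C=\max_{i,j\in C,\ i<j}|U_{ij}|,
\]
with $T_C=0$ when $C$ has one element.

We use the following form of the theorem of \citet{bolthausen}. Let $\pi$ be a uniform permutation of $\{1,\ldots,M\}$, and let $L=\sum_lw_la_{\pi(l)}$ with $\sum_lw_l=0$. Then $L$ has mean zero and variance $\omega^2=(M-1)^{-1}\sum_lw_l^2\sum_l(a_l-\bar a)^2$. If $\omega>0$, there is an absolute constant $K$ such that
\begin{equation}\label{eq:bolthausen}
\sup_x|\pr(L\le\omega x)-\Phi(x)|
\le K\frac{\sum_l|w_l|^3\sum_l|a_l-\bar a|^3}{M\omega^3}
\le K\frac{\max_l|w_l|\,\max_l|a_l-\bar a|}{\omega}.
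\end{equation}

\begin{lemma}\label{lem:limit}
Fix a partition of $\{1,\ldots,k\}$ into blocks $C_1,\ldots,C_r$. Consider any sequence of group sizes, distributions and thresholds such that $\min_in_i\to\infty$, the threshold $c$ has a limit in $(0,\infty)$, and all groups in $C_b$ share a distribution $F_{(b)}$. Let
\[
s_b^2=\Var_{F_{(b)}}[J\{H(X)\}]/\sigma_J^2 .
\]
Then
\[
\pr\big(|Z_{ij}|\le c\text{ for all }i<j\text{ in a common block}\big)-\prod_{b=1}^r\pr(s_bT_{C_b}\le c)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The $s_b$ are bounded, and each $U_{ij}$ has variance one. By a subsequence argument we may assume that $s_b\to s_b^*$ and that $(U_{ij})$ converges in law to a centered normal vector $(U^*_{ij})$.

\emph{Conditioning.} Let $A_b$ be the set of ranks of the $M_b=\sum_{i\in C_b}n_i$ observations in block $b$, and let $\mathcal A=(A_1,\ldots,A_r)$. Permuting observations within blocks changes neither $\mathcal A$ nor the law of the data. Given $\mathcal A$, the assignments of the ranks in $A_b$ to the observations in block $b$ are therefore uniform, and independent across blocks.

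\emph{Conditional variances.} We have $R_{il}/N=\widehat H(X_{il})$, where $\widehat H$ is the pooled empirical distribution function. If $\widehat F_i$ is the empirical distribution function of group $i$, then
\[
\sup_x|\widehat H(x)-H(x)|\le\max_i\sup_x|\widehat F_i(x)-F_i(x)|.
\]
The law of the right side does not depend on the $F_i$, and it tends to zero in probability. By uniform continuity of $J$, so does $\max_{i,l}|J(R_{il}/N)-J\{H(X_{il})\}|$. Within block $b$, the variables $J\{H(X_{il})\}$ are independent, identically distributed and uniformly bounded. By Chebyshev's inequality, their first two empirical moments differ from their expectations by $o_p(1)$. Also $S_N\to\sigma_J>0$. Hence the numbers $J(R/N)/S_N$, for $R\in A_b$, are uniformly bounded, and their empirical variance converges in probability to $(s_b^*)^2$.

\emph{Conditional normality.} Fix real numbers $t_{ij}$, and let $L_b=\sum t_{ij}Z_{ij}$, where the sum is over $i<j$ in $C_b$. This is a linear combination $\sum_lw_la_{\pi(l)}$ of the permuted numbers $J(R/N)/S_N$. From \eqref{eq:ZJ},
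\[
\sum_lw_l=0,\qquad \sum_lw_l^2=\Var\Big(\sum t_{ij}U_{ij}\Big),\qquad
\max_l|w_l|\le\frac{\sum|t_{ij}|}{(\min_in_i)^{1/2}} .
\]
The conditional variance of $L_b$ thus converges in probability to $\omega_b^2=(s_b^*)^2\Var(\sum t_{ij}U^*_{ij})$. It follows that the conditional characteristic function of $L_b$ at $1$ converges in probability to $\exp(-\omega_b^2/2)$. This uses \eqref{eq:bolthausen} if $\omega_b>0$, and Chebyshev's inequality if $\omega_b=0$.

Multiply over $b$, using conditional independence, and take expectations. By bounded convergence, the within-block statistics converge jointly in law to independent vectors $(s_b^*U^*_{ij})_{i,j\in C_b}$. No coordinate of the limit has an atom away from zero. Both terms in the statement therefore converge to the same limit.
\end{proof}

\section{Two inequalities for the normal range}
The first inequality is the theorem of \citet{hayter84} on the Tukey--Kramer procedure, in its known-variance form. For all positive group sizes, every nonempty set $C$ and every $c>0$,
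\begin{equation}\label{eq:hayter}
\pr(T_C\le c)\ge Q_{|C|}(c),
\end{equation}
with equality when the groups in $C$ have equal sizes.

The second inequality compares partitions. It is the comparison behind the result of \citet{hayter86} on the least significant difference test. We include a short proof, which ends with the translation argument of \citet{anderson}.

\begin{lemma}\label{lem:range}
For integers $a,b\ge1$ and $c>0$, $Q_a(c)\,Q_b(c)\ge Q_{a+b-1}(c)$.
\end{lemma}

\begin{proof}
Equality holds if $a=1$ or $b=1$, so let $a,b\ge2$. Put $h=c/\sqrt2$. Let $\xi_0,\xi_1,\ldots,\xi_a$ and $\eta_1,\ldots,\eta_{b-1}$ be independent standard normal variables. Let $\mathcal E$ be the event that $(\xi_1,\ldots,\xi_a)$ and $(\eta_1,\ldots,\eta_{b-1})$ both have range at most $2h$. For $\sigma\in[0,1]$ and $\tau=(1-\sigma^2)^{1/2}$, define
\[
P(\sigma)=\pr\big(\mathcal E,\ |\sigma\xi_i+\tau\xi_0-\eta_j|\le2h\text{ for }1\le i\le a,\ 1\le j\le b-1\big).
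\]
The function $P$ is continuous, $P(0)=Q_a(c)Q_b(c)$, and $P(1)=Q_{a+b-1}(c)$. It suffices to show that $P'\le0$ on $(0,1)$.

The conditions involving $\xi_0$ say that $-B'\le\tau\xi_0\le B$, where
\[
B=2h+\min_j\eta_j-\sigma\max_{i\ge1}\xi_i,\qquad B'=2h-\max_j\eta_j+\sigma\min_{i\ge1}\xi_i .
\]
On $\mathcal E$ we have $B+B'\ge0$. Changing all signs preserves $\mathcal E$ and exchanges $B$ and $B'$. Therefore
\[
P(\sigma)=2\,\E\{\ind_{\mathcal E}\Phi(B/\tau)\}-\pr(\mathcal E).
\]

Write $\max_{i\ge1}\xi_i=h+s$ and $-\min_j\eta_j=h+t$, so that $B=h-t-\sigma(h+s)$. Let $p(s)=\Phi(s+h)-\Phi(s-h)$. On $\mathcal E$, the pair $(s,t)$ has subdensity
\[
a(b-1)\,\phi(h+s)\phi(h+t)\,w(s,t),\qquad w(s,t)=p(s)^{a-1}p(t)^{b-2}.
\]
Set $g(s,t)=\phi(h+s)\phi(h+t)\phi(B/\tau)$. Direct differentiation gives
\[
\frac{\partial\log g}{\partial s}=\frac{\sigma B}{\tau^2}-(h+s)=\tau\,\frac{\partial(B/\tau)}{\partial\sigma},\qquad
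\frac{\partial\log g}{\partial t}=\frac{B}{\tau^2}-(h+t).
\]
The normal factors justify differentiation under the integral sign, and so
\begin{equation}\label{eq:Pprime}
P'(\sigma)=\frac{2a(b-1)}{\tau}\iint w(s,t)\,\frac{\partial g}{\partial s}(s,t)\,ds\,dt .
\end{equation}

Let $s_0=h(1-\sigma)>0$. At $(s,t)=(-s_0,0)$ we have $h+s=\sigma h$ and $B=\tau^2h$, so both partial derivatives of $\log g$ vanish. Hence $g(s,t)$ is a positive multiple of $\gamma(s+s_0,t)$, where $\gamma$ is a centered bivariate normal density. The integral in \eqref{eq:Pprime} is then a positive multiple of $\Psi'(s_0)$, where
\[
\Psi(x)=\iint w(s,t)\,\gamma(s+x,t)\,ds\,dt .
\]
Marginals of log-concave functions are log-concave \citep{prekopa}. Thus $p$, $w$ and $\Psi$ are log-concave. The substitution $(s,t)\mapsto(-s,-t)$ shows that $\Psi$ is even. It is therefore nonincreasing on $[0,\infty)$, and $\Psi'(s_0)\le0$.
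\end{proof}

\section{Proof of Proposition~\ref{prop:main}}
Here $J(u)=u$, so $s_b^2=12\,\Var_{F_{(b)}}\{H(X)\}$.

\emph{Upper bound.} Take a sequence of group sizes and configurations in $\M$ along which $\min_in_i\to\infty$ and the FWER tends to $W_k(c;\M)$. After passing to a subsequence, the partition into maximal blocks of equal distributions is fixed. Let the block sizes be $m_1,\ldots,m_r$. By Lemma~\ref{lem:limit},
\begin{equation}\label{eq:product}
1-\FWER=\prod_{b=1}^r\pr(s_bT_{C_b}\le c)+o(1).
\end{equation}
If $r=1$, then $H=F_{(1)}$ and $s_1=1$. By \eqref{eq:hayter}, the product is at least $Q_k(c)$.

If $r\ge2$, the triangle inequality for standard deviations gives
\[
s_b\le\sum_{i=1}^k\frac{n_i}{N}\big[12\,\Var_{F_{(b)}}\{F_i(X)\}\big]^{1/2}\le\kappa .
\]
Consequently,
\begin{align*}
\prod_{b=1}^r\pr(s_bT_{C_b}\le c)
&\ge\prod_{b=1}^rQ_{m_b}(c/\kappa)&&\text{(by \eqref{eq:hayter})}\\
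&\ge Q_{k-r+1}(c/\kappa)&&\text{(by Lemma~\ref{lem:range}, used $r-1$ times)}\\
&\ge Q_{k-1}(c/\kappa)&&\text{(because $r\ge2$).}
\end{align*}

\emph{Lower bound.} Under the global null with equal group sizes, the FWER tends to $1-Q_k(c)$. Next, fix $F$ and $G$ in one family of $\M$. Give the first $k-1$ groups distribution $F$ and size $n$, and give the last group distribution $G$ and size $n^2$. Then $H\to G$ uniformly. For the block $\{1,\ldots,k-1\}$, the scale factor therefore tends to $s=[12\,\Var_F\{G(X)\}]^{1/2}$. Lemma~\ref{lem:limit} gives $W_k(c;\M)\ge1-Q_{k-1}(c/s)$. Letting $s$ approach $\kappa$ proves \eqref{eq:main}.

By \eqref{eq:main}, $W_k(c;\M)\le\alpha$ if and only if $\sqrt2\,c\ge q_k$ and $\sqrt2\,c\ge\kappa q_{k-1}$. This is \eqref{eq:cstar}. The last two assertions follow because $\sqrt2\,c_D\ge\sqrt2\,c_N=q_k$. \qed

\section{Proof of Proposition~\ref{prop:kappa}}
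Let $\psi(u)=G\{F^{-1}(u)\}$ for $0<u<1$. This function is nondecreasing with values in $[0,1]$, and
\[
V:=\Var_F\{G(X)\}=\int_0^1\psi^2-\Big(\int_0^1\psi\Big)^2 .
\]
In each model we find the supremum of $12V$.

\paragraph{(a) All continuous distributions.}
A variable with values in $[0,1]$ has variance at most $1/4$. If $F$ is standard normal and $G$ is centered normal with variance tending to zero, then $G(X)\to\ind\{X>0\}$ almost surely, and $V\to1/4$.

\paragraph{(b) Location and stochastic order.}
If $F$ and $G$ are stochastically ordered, then either $\psi(u)\le u$ for all $u$ or $\psi(u)\ge u$ for all $u$. Replacing $\psi(u)$ by $1-\psi(1-u)$ preserves $V$, so assume the former. Choose $a\in[0,1]$ such that $\psi_a(u)=u\ind\{u>a\}$ has the same integral as $\psi$. For every $x\in[0,1]$,
\[
\int_x^1\psi\le\min\Big\{\frac{1-a^2}{2},\frac{1-x^2}{2}\Big\}=\int_x^1\psi_a .
\]
Each set $\{\psi>y\}$ is empty or an interval ending at $1$. Hence
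\[
\int_0^1(\psi_a^2-\psi^2)\ge2\int_0^1\psi(\psi_a-\psi)
=2\int_0^1\int_{\{\psi>y\}}(\psi_a-\psi)\,du\,dy\ge0 .
\]
Thus $V\le(1-a^3)/3-(1-a^2)^2/4$. The right side has derivative $a(1-a-a^2)$. Its maximum is at $a=(\sqrt5-1)/2$, where it equals $5a^2/12$. Therefore $\kappa\le\sqrt5\,a=(5-\sqrt5)/2$.

For this $a$, let $F$ spread mass $a$ uniformly on $[0,1]$ and mass $1-a$ uniformly on $[1,1+L]$, and let $G(x)=F(x-1)$. Then $G(x)=0$ for $x\le1$, and $G(x)=F(x)-(1-a)/L$ for $2\le x\le1+L$. So $\psi\to\psi_a$ almost everywhere as $L\to\infty$, and the bound is sharp for location families.

\paragraph{(c) Log-concave errors.}
Let $G(x)=F(x-\theta)$, where $F$ has a log-concave density $f$. Reflection of the real line preserves $V$ and log-concavity, so we may take $\theta>0$. The ratio $f(x-\theta)/f(x)$ is nondecreasing on the interior of the support of $f$, and
\[
\psi(u)=\int_0^u\frac{f\{F^{-1}(v)-\theta\}}{f\{F^{-1}(v)\}}\,dv .
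\]
Thus $\psi$ is convex, with $\psi(0+)=0$ and $\psi(1-)\le1$. It follows that $\psi=\int_{(0,1]}h_b\,\mu(db)$ for a nonnegative measure $\mu$ of total mass $\psi(1-)$, where $h_b(u)=\{1-(1-u)/b\}_+$. Under the uniform law, $h_b$ has variance $b/3-b^2/4\le1/9$. The triangle inequality for standard deviations gives $V\le1/9$. For standard exponential errors, $\psi=h_b$ with $b=e^{-\theta}$, and equality holds at $b=2/3$. Hence $\kappa^2=4/3$.

\paragraph{(d) Proportional hazards.}
Here $1-G=(1-F)^\lambda$ with $\lambda>0$, so
\[
V=\frac{\lambda^2}{(2\lambda+1)(\lambda+1)^2}.
\]
The derivative of $\log V$ has the sign of $1+\lambda-\lambda^2$. The maximum is at $\lambda=(1+\sqrt5)/2$. There $\lambda+1=\lambda^2$ and $2\lambda+1=\lambda^3$, so $\kappa^2=12\lambda^{-5}=30\sqrt5-66$.

\paragraph{(e) Symmetric errors.}
Let $F$ be symmetric about zero and $G(x)=F(x-\theta)$. Symmetry gives $\Var_F\{F(X+\theta)\}=\Var_F\{F(X-\theta)\}$. We may therefore take $\theta>0$, and $V=\Var\{1-F(Y)\}$ for $Y\sim G$. Let $X_1,X_2\sim F$ be independent of each other and of $Y$. Then
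\begin{align*}
\E\{1-F(Y)\}&=\pr(Y<X_1)=\int_0^1\psi,\\
\E[\{1-F(Y)\}^2]&=\pr\{Y<\min(X_1,X_2)\}=2\int_0^1(1-u)\psi(u)\,du .
\end{align*}
Put $\delta(u)=u-\psi(u)\ge0$ and $D=\int_0^1\delta$. Adding the two expressions for $V$ gives
\begin{equation}\label{eq:symmetric}
2V=\int_0^1\psi^2+2\int_0^1(1-u)\psi(u)\,du-2\Big(\int_0^1\psi\Big)^2
=\frac16+\int_0^1\delta^2-2D^2 .
\end{equation}

We have $\delta(u)\le u$, and $\delta(v)\ge\delta(u)-(u-v)$ for $v\le u$. Integrating over $u-\delta(u)\le v\le u$ shows that $\delta(u)^2\le2\int_0^u\delta$. Hence, with $b=(2D)^{1/2}$,
\[
\int_0^1\delta^2\le\int_0^1\delta(u)\Big(2\int_0^u\delta\Big)^{1/2}du=\frac{b^3}{3}.
\]
It follows that $\int\delta^2-2D^2\le b^3/3-b^4/2\le1/96$, the maximum being at $b=1/2$. By \eqref{eq:symmetric}, $12V\le17/16$.

For sharpness, let $F$ be an equal mixture of the uniform laws on $[-1/2,1/2]$ and $[-L,L]$, and take $\theta=1$. As $L\to\infty$, the variable $\delta\{F(X)\}=F(X)-F(X-1)$ converges in law to an equal mixture of a point mass at zero and the uniform law on $[0,1/2]$. So $\int\delta^2-2D^2\to1/24-1/32=1/96$.

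\paragraph{(f) Symmetric log-concave errors.}
By the argument in (c), $\delta$ is now concave as well as nonnegative. Its graph lies above the triangle with base $[0,1]$ and apex $(u,\delta(u))$, so $\delta(u)\le2D$ for every $u$. Therefore $\int\delta^2\le2D^2$, and \eqref{eq:symmetric} gives $12V\le1$. Since $\kappa\ge1$ always, $\kappa=1$.

\paragraph{The last assertion.}
Let $V(\theta)=\Var_F\{F(X-\theta)\}$, so that $V(0)=1/12$. Since $f$ is bounded and continuous, dominated convergence gives
\[
V'(0)=-2\int\{F(x)-1/2\}f(x)^2\,dx .
\]
If this is nonzero, then $V(\theta)>1/12$ for some $\theta$. \qed

\section{Proof of Proposition~\ref{prop:dichotomy}}
We first describe the permutation threshold. Consider group sizes with $\min_in_i\to\infty$ along which $(U_{ij})$ converges in law to $(U^*_{ij})$. The variable $T^*=\max_{i<j}|U^*_{ij}|$ is a nonzero seminorm of a standard normal vector. Its distribution function is thus continuous and strictly increasing on $[0,\infty)$. By Lemma~\ref{lem:limit} with one block, $\max_{i<j}|Z_{ij}|$ converges in law to $T^*$ under the global null. Hence $c_P$ converges to the upper $\alpha$-quantile of $T^*$, which is positive. For equal group sizes this limit is $c_N$.

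\emph{Part 1.} For $c_D$ and $c_N$, the claim follows from Proposition~\ref{prop:main}, because $q_{k-1}\le q_k$. For $c_P$, take a sequence along which the FWER tends to its worst-case limit. Pass to a subsequence on which the partition is fixed and $(U_{ij})$ converges in law. Then \eqref{eq:product} holds with $c=c_P$, and $s_b\le\kappa=1$ for every $b$. The variables $T_{C_b}$ are independent, so the product is at least
\[
\pr\Big(\max_bT_{C_b}\le c_P\Big)\ge\pr\Big(\max_{i<j}|U_{ij}|\le c_P\Big)\longrightarrow1-\alpha .
\]

\emph{Part 2.} Choose $F$ and $G$ in one family with $s=[12\,\Var_F\{G(X)\}]^{1/2}>1$. Choose $\varepsilon\in(0,1)$ so that $s'=(1-\varepsilon)s-\varepsilon>1$. Let $m=\lfloor\varepsilon k\rfloor$ and $f=m/k$. Then $H=fF+(1-f)G$. By the triangle inequality, the scale factor of the block with distribution $F$ is at least $(1-f)s-f\ge s'$. As $n\to\infty$, each of the three thresholds has a limit that is at most $c_D$. Lemma~\ref{lem:limit} gives
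\[
\liminf_{n\to\infty}\FWER\ge1-Q_m(c_D/s').
\]
As $k\to\infty$, we have $c_D\le[2\log\{k(k-1)/\alpha\}]^{1/2}=\{2+o(1)\}(\log k)^{1/2}$. The maximum of $m$ independent standard normal variables is $\{1+o_p(1)\}(2\log m)^{1/2}$. Their range divided by $\sqrt2$ is therefore $\{2+o_p(1)\}(\log k)^{1/2}$. Since $s'>1$, it follows that $Q_m(c_D/s')\to0$. \qed

\section{Proof of Proposition~\ref{prop:balanced}}
For each choice of block sizes, the set defined by \eqref{eq:polymatroid} is compact and the objective is continuous, so the maximum exists. With equal group sizes, the product in Lemma~\ref{lem:limit} is $\prod_bQ_{m_b}(c/s_b)$, and $H=\sum_bf_bF_{(b)}$. It remains to identify the possible scale factors.

\emph{Necessity of \eqref{eq:polymatroid}.} Let $\nu_b$ be the law of $H(X)$ when $X\sim F_{(b)}$. Since $H$ is continuous, $\sum_bf_b\nu_b$ is the uniform law on $[0,1]$. For a set $S$ of blocks, $\sum_{b\in S}f_b\nu_b$ thus has a density bounded by one and total mass $f_S=\sum_{b\in S}f_b$. Its second moment about $1/2$ is largest when it fills the set where $|u-1/2|\ge(1-f_S)/2$. Hence
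\[
\sum_{b\in S}f_bs_b^2\le12\sum_{b\in S}f_b\int(u-1/2)^2\,\nu_b(du)
\le24\int_{(1-f_S)/2}^{1/2}x^2\,dx=1-(1-f_S)^3 .
\]
Together with \eqref{eq:product}, this proves the upper bound.

\emph{Attainment.} The set function $\rho(S)=1-(1-f_S)^3$ vanishes on the empty set. It is nondecreasing and submodular, being an increasing concave function of $f_S$. For an ordering $\pi$ of the blocks, let $x_b^\pi$ be the increase in $\rho$ when $b$ is added to its predecessors. We use the following theorem of \citet{edmonds}. If $x\ge0$ and $\sum_{b\in S}x_b\le\rho(S)$ for all $S$, then $x$ is bounded coordinatewise by a convex combination $\sum_\pi\lambda_\pi x^\pi$. Apply this to $x_b=f_bs_b^2$ at a maximizer.

For each $\pi$, divide $[0,1]$ into sets $I_b^\pi$ of lengths $f_b$ that are symmetric about $1/2$, allocating them from the endpoints inward in the order $\pi$. Then $12\int_{I_b^\pi}(u-1/2)^2du=x_b^\pi$. Give the groups in block $b$ the density $f_b^{-1}\sum_\pi\lambda_\pi\ind\{u\in I_b^\pi\}$. The pooled distribution $H$ is uniform, and each block has mean $1/2$. The squared scale factor of block $b$ is therefore $f_b^{-1}\sum_\pi\lambda_\pi x_b^\pi\ge s_b^2$. Every within-block rejection is false, so Lemma~\ref{lem:limit} gives the matching lower bound. \qed

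\section{Proof of Proposition~\ref{prop:scores}}
The variable $J\{H(X)\}$ takes values in $[J(0),J(1)]$, so every scale factor in Lemma~\ref{lem:limit} is at most $\kappa_J$. Under the global null the scale factor is one. The proof of the upper bound in Proposition~\ref{prop:main} uses only these two facts about the scores.

In the construction for the lower bound, the squared scale factor now tends to $\Var_F[J\{G(X)\}]/\sigma_J^2$. With $F$ and $G$ as in part (a) of the proof of Proposition~\ref{prop:kappa}, $J\{G(X)\}$ converges to a variable that equals $J(0)$ or $J(1)$ with probability $1/2$ each. The scale factor thus approaches $\kappa_J$, which proves the formula.

Finally, a variable in $[J(0),J(1)]$ has variance $\{J(1)-J(0)\}^2/4$ only if it is supported on the two endpoints. A continuous nonconstant $J$ takes intermediate values on a set of positive length, so $\kappa_J>1$. \qed

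\end{document}
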